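\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\K{\mathbb K}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Symbolic powers of planar points via three conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Dumnicki, Szemberg and Tutaj-Gasi\'nska showed that a finite subset of $\P^2$
   lies on a line, respectively on a conic, if the initial degrees of its first few
   symbolic powers grow in steps of $1$, respectively $2$. We give a short proof of
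   their theorem, sharpness included. It uses only linear algebra and B\'ezout's
   theorem, and it works in every characteristic.
\end{abstract}

\section{Introduction}
   A basic interpolation problem asks for the least degree $\alpha(mZ)$ of a curve having
   multiplicity at least $m$ at every point of a non-empty finite set $Z\subset\P^2$.
   Algebraically, $\alpha(mZ)$ is the initial degree of the $m$--th symbolic power of the
   ideal of $Z$. Bocci and Chiantini \cite{BC} discovered that small values of the differences
   $$\alpha_{m,n}(Z):=\alpha(mZ)-\alpha(nZ)$$
   impose strong conditions on $Z$, and they classified the sets with $\alpha_{2,1}(Z)=1$.
   This note is devoted to the following result of Dumnicki, Szemberg and
   Tutaj-Gasi\'nska \cite{DST13}.

\begin{maintheorem}
   Suppose that
   $$\alpha_{2,1}(Z)=\dots=\alpha_{k+1,k}(Z)=d.$$
   \begin{itemize}
   \item[i)] If $d=1$ and $k\geq 2$, then $\alpha(Z)=1$, so $Z$ lies on a line.
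   \item[ii)] If $d=2$ and $k\geq 4$, then $\alpha(Z)=2$, so $Z$ lies on a conic.
   \end{itemize}
   Neither bound on $k$ can be lowered.
\end{maintheorem}

   The two parts are Theorems \ref{thm:line} and \ref{thm:conic} below.
   Examples \ref{ex:triangle} and \ref{ex:quasi star} show that they are sharp.

   The difficulty is in part ii). Its original proof relies on the results of \cite{BC},
   on Nadel vanishing, on a case analysis of non-reduced divisors and on a computer aided
   check of the eleven types of six points from \cite{GH}. The closest earlier work to
   ours is the sequel \cite{DST16}. It shows that if the Waldschmidt constant
   $\inf_m\alpha(mZ)/m$ is less than $9/4$, then $Z$ lies on a conic or is a $4$-star.
   Together with an inequality of Chudnovsky \cite{Chu}, this again gives ii).
   The classification is proved there by going through six kinds of configurations,
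   each with its own system of linear inequalities. It was continued in \cite{MH} and extended up to
   $5/2$ in \cite{FGH+}, with the help of tables for up to eight points. The latter
   paper also proves that four consecutive differences equal to $2$ force $Z$ onto a conic
   wherever in the sequence they occur; we do not address that generalization.

   Our proof avoids the inspection of configurations by means of one construction. Given six
   points not on a conic, consider the six conics passing through five of them. Unless
   the points form a $4$-star, three of these conics $q_1,q_2,q_3$ are pairwise coprime.
   The quartics $q_1q_2$, $q_1q_3$, $q_2q_3$ then have no common factor, and a single
   application of B\'ezout's theorem gives the bound $9/4$. The same bound takes care of the
   sharpness of ii).

\begin{remark}
   The other ingredients are known, and we reprove them. Lemma \ref{lem:moving} is the
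   standard test against a moving curve. Our proof of Chudnovsky's inequality follows
   Harbourne and Huneke \cite[Proposition 3.1]{HH}, with an explicit basis in place of
   Castelnuovo--Mumford regularity. That inequalities of this type imply i) was already
   remarked in \cite{DST13}. The passage to six points, the value $9/4$ and the idea of
   splitting off the lines of a $4$-star appear in \cite{DST16}, and the two examples are those
   of \cite{DST13}. The quartics form a classical linear system: they correspond to the
   conics through three points under a quadratic Cremona transformation.
   The contribution of this note is the uniform proof of Proposition \ref{prop:six}
   and the resulting short route to the Theorem.
\end{remark}

   The ground field $\K$ is algebraically closed. Its characteristic, assumed to be zero
   in \cite{DST13}, is arbitrary here.

\section{Initial degrees and moving curves}
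   We say that a form, or an effective divisor, \emph{vanishes along $mZ$} if its order
   at each point of $Z$ is at least $m$. Conics are allowed to be singular. The only result
   used without proof is B\'ezout's theorem in the following form: non-zero coprime forms
   $f,g\in\K[x_0,x_1,x_2]$ satisfy
   $$\deg f\cdot\deg g\;\geq\;\sum_{P\in\P^2}\ord_Pf\cdot\ord_Pg.$$

\begin{lemma}\label{lem:moving}
   Let $P_1,\dots,P_s$ be distinct points of $Z$. Suppose that we are given a family of non-zero forms of degree
   $e$ with no common factor, each of order at least $\mu_i$ at $P_i$ for $i=1,\dots,s$.
   Then, for all $m\geq 1$,
   $$e\cdot\alpha(mZ)\geq m(\mu_1+\dots+\mu_s).$$
\end{lemma}
\begin{proof}
   Let $g$ be a non-zero form of degree $\alpha(mZ)$ vanishing along $mZ$, and let $V$
   be the linear span of the family. The elements of $V$ divisible by a fixed irreducible
   factor of $g$ form a proper subspace. As $\K$ is infinite, some $f\in V$ lies in none
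   of these finitely many subspaces. Apply B\'ezout's theorem to $f$ and $g$.
\end{proof}

   Both families to which we apply the Lemma are built from Lagrange interpolation.
   Put $p=\alpha(Z)$. The space of forms of degree $p-1$ has dimension $s=\binom{p+1}{2}$,
   and no non-zero element of it vanishes on $Z$. Hence the evaluations at the points of $Z$
   (at fixed coordinate vectors) span the dual space. Choose points $P_1,\dots,P_s\in Z$
   whose evaluations form a basis. These points lie on no curve of degree $p-1$,
   and the dual basis consists of forms $q_1,\dots,q_s$ of degree $p-1$ with
   \begin{equation}\label{eq:lagrange}
      q_i(P_i)\neq 0\quad\mbox{ and }\quad q_i(P_j)=0\;\mbox{ for }\; j\neq i.
   \end{equation}

\begin{lemma}[Chudnovsky]\label{lem:chud}
   For all $m\geq 1$ we have\/ $2\alpha(mZ)\geq m(\alpha(Z)+1)$.
\end{lemma}
\begin{proof}
   Consider all products $\ell q_i$, where $1\leq i\leq s$ and $\ell$ is a non-zero linear
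   form vanishing at $P_i$. They have degree $p$ and vanish at $P_1,\dots,P_s$.
   Since $\ell$ varies in a pencil, an irreducible common factor of these products would
   divide every $q_i$, and thus every form of degree $p-1$. This is impossible, so
   Lemma \ref{lem:moving} gives $p\cdot\alpha(mZ)\geq m\binom{p+1}{2}$.
\end{proof}

\section{Differences equal to one}
   The hypothesis of part i) gives $\alpha_{3,1}(Z)=2$, and this equality is all we need.

\begin{theorem}\label{thm:line}
   If $\alpha_{3,1}(Z)=2$, then $\alpha(Z)=1$.
\end{theorem}
\begin{proof}
   With $p=\alpha(Z)$, Lemma \ref{lem:chud} for $m=3$ reads $2(p+2)\geq 3(p+1)$.
   Thus $p\leq 1$.
\end{proof}

   A single difference equal to $1$ is not enough.

\begin{example}\label{ex:triangle}
   Let $Z$ be the set of vertices of a triangle, so that $\alpha(Z)=2$. The three sides give
   $\alpha(2Z)\leq 3$, and Lemma \ref{lem:chud} gives $\alpha(2Z)\geq 3$.
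   Hence $\alpha_{2,1}(Z)=1$, although $Z$ is not contained in a line.
\end{example}

\section{Differences equal to two}
   A \emph{$4$-star} is the set of the six intersection points of four lines, no three of
   which are concurrent. The key step is the following bound.

\begin{proposition}\label{prop:six}
   Let $Y$ be a set of six points which is not contained in a conic and is not a $4$-star.
   Then $4\alpha(mY)\geq 9m$ for all $m\geq 1$.
\end{proposition}
\begin{proof}
   Call a line \emph{special} if it contains at least three points of $Y$. Two special
   lines meet in a point of $Y$, for otherwise their union would be a conic containing $Y$.
   No three special lines are concurrent, since they would contain at least seven points
   of $Y$. So four special lines would make $Y$ a $4$-star, and there are at most three.
   We can therefore number the points $P_1,\dots,P_6$ of $Y$ so that
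   \begin{equation}\label{eq:choice}
      \mbox{every special line contains two of the points } P_1,P_2,P_3.
   \end{equation}
   Indeed, for three special lines take their three intersection points, and for two
   take the intersection point and one more point on each line. For fewer lines the
   claim is clear.

   Let $q_1,\dots,q_6$ be quadratic forms as in \eqref{eq:lagrange}. We claim that
   $q_1,q_2,q_3$ are pairwise coprime. Suppose, say, that $q_1$ and $q_2$ have a common
   factor. They are not proportional, so $q_1=\ell\ell_1$ and $q_2=\ell\ell_2$ with linear
   forms $\ell,\ell_1,\ell_2$, where $\ell_1$ and $\ell_2$ have only one common zero.
   Since $q_1$ and $q_2$ both vanish at $P_3,\dots,P_6$, the line $\ell=0$ contains at least three of
   these points, and so it is special. But it contains neither $P_1$ nor $P_2$, because
   $q_1(P_1)\neq0$ and $q_2(P_2)\neq 0$. This contradicts \eqref{eq:choice}.

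   Consequently the quartics
   $$q_1q_2,\qquad q_1q_3,\qquad q_2q_3$$
   have no common factor. Each of them vanishes at $P_1,P_2,P_3$ and has order at least $2$
   at $P_4,P_5,P_6$. Lemma \ref{lem:moving} yields $4\alpha(mY)\geq m(3\cdot 1+3\cdot 2)=9m$.
\end{proof}

   Now we can prove part ii).

\begin{theorem}\label{thm:conic}
   Let $p=\alpha(Z)$. If
   $$\alpha(2Z)=p+2,\qquad \alpha(4Z)=p+6,\qquad \alpha(5Z)=p+8,$$
   then $p=2$.
\end{theorem}
\begin{proof}
   Doubling a curve through $Z$ shows that $p+2\leq 2p$, so $p\geq 2$.
   Lemma \ref{lem:chud} for $m=5$ reads $2(p+8)\geq 5(p+1)$, so $p\leq 3$.

   Suppose that $p=3$. As we saw in Section 2, there is a subset $Y\subset Z$ of six points
   not contained in a conic. We have
   $$4\alpha(5Y)\leq 4\alpha(5Z)=44<45,$$
   so by Proposition \ref{prop:six} the set $Y$ is a $4$-star. Let $L_1,\dots,L_4$ be its lines.

   Take an effective divisor $C$ of degree $9$ vanishing along $4Z$, and let $a_i\geq 0$ be the coefficient
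   of $L_i$ in $C$. The line $L_i$ contains three points of $Y$ and is not a component of
   $C-a_iL_i$. B\'ezout's theorem gives $9-a_i\geq 3(4-a_i)$, hence $a_i\geq 2$. Thus
   $$C=2(L_1+L_2+L_3+L_4)+L$$
   for some line $L$. A point of multiplicity at least $4$ on this divisor must lie on two of the
   lines $L_i$. Therefore $Z=Y$. But then the quartic $L_1+L_2+L_3+L_4$ vanishes along $2Z$,
   whereas $\alpha(2Z)=5$. This contradiction shows that $p=2$.
\end{proof}

   It remains to see that three differences equal to $2$ are not enough.

\begin{example}\label{ex:quasi star}
   Let $L_1,L_2,L_3$ be the sides of a triangle. Choose non-collinear points $Q_i\in L_i$,
   different from the vertices, and let $Z$ consist of the vertices and $Q_1,Q_2,Q_3$. Then
   $$\alpha(Z)=3,\qquad\alpha(2Z)=5,\qquad\alpha(3Z)=7,\qquad\alpha(4Z)=9.$$
\end{example}
\begin{proof}
   Each side contains three points of $Z$. A conic through $Z$ would thus contain all three
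   sides, so there is no such conic. A line other than the sides meets each side once, so it could
   contain three points of $Z$ only by passing through $Q_1,Q_2,Q_3$. Hence only three lines contain
   three points of $Z$, and $Z$ is not a $4$-star. Proposition \ref{prop:six} gives
   $\alpha(mZ)\geq\lceil 9m/4\rceil$, and for $m=1,2,3,4$ this bound is $3,5,7,9$.

   For the upper bounds, put $T=L_1+L_2+L_3$ and let $M_i$ be the line joining the two points
   $Q_j$ with $j\neq i$. The divisors
   $$T,\qquad T+M_1+M_2,\qquad T+L_1+L_2+M_1+M_2,\qquad 2T+M_1+M_2+M_3$$
   have degrees $3,5,7,9$ and vanish along $Z$, $2Z$, $3Z$, $4Z$ respectively.
\end{proof}

\end{document}
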